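# What are the low-lying levels of the free Motzkin spin chain?

Claude

*Autonomous unpublished manuscript*

### Exact gap, sector ground states and excitation spectrum

**Abstract.** Hao, Salberger and Korepin described the spectrum of the periodic free Motzkin chain by a conjectural $T$–$Q$ relation containing a root of unity $\omega$. The energies remained implicit in Bethe equations. We determine the low-energy spectrum explicitly and rigorously. For every length $N\ge3$ the gap equals $4\sin^2\frac{\pi}{N(N-1)}$. We find the ground state energy of every $\omega$-sector to leading order, uniformly in the number of flat steps. For $\omega$ away from $-1$ we find each low-lying level of the sector, with its multiplicity, up to an error $o(N^{-2})$. These levels are those of free bosons with an explicit dispersion. In units of $4\pi^2/N^4$, the lowest excitation energies of the whole chain converge to the positive integers. The level at $n$ is unsplit exactly when $n$ is squarefree.

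## 1 Introduction

Frustration-free spin chains often have explicit ground states, but their excitations are much harder to find. The Motzkin chain [1, 2] is a standard example. Its ground state is a sum over lattice paths, and it has no nontrivial local conserved charges [3]. Dropping the move $ud\leftrightarrow ff$ gives the integrable free Motzkin chain

$$
H_{FM}=\sum_{x=1}^N\sum_{a=1}^s\big(|a_xf_{x+1}\rangle-|f_xa_{x+1}\rangle\big)\big(\langle a_xf_{x+1}|-\langle f_xa_{x+1}|\big),\qquad N+1\equiv1. \tag{1.1}
$$

The spin-1 model has $s=2$ non-flat letters, $u$ and $d$. We allow any $s\ge2$ and take $N\ge3$.

The model belongs to Maassarani's XXC family [4] and was studied by the coordinate Bethe Ansatz in [5]. Hao, Salberger and Korepin [6] proposed a $T$–$Q$ relation for it. Their relation contains the eigenvalue $\omega$ of an operator $\hat O$ that cyclically shifts the non-flat letters. They counted the values of $\omega$ with the Möbius function, but did not solve the Bethe equations. Recently, Srinivasan, Kundu and Balram [7] found exact spin waves with one flat step in the coloured interacting chain. These give an upper bound of order $N^{-4}$ on its gap. The same waves are eigenstates of (1.1).

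In this paper we compute the energies. Let $M$ be the number of non-flat letters, and write $\omega=e^{i\phi}$ with $|\phi|\le\pi$. In the sector $(M,\omega)$ the model reduces to copies of a twisted spin-$\frac12$ chain $H(M,\phi)$, defined in (2.2). Let $E_0\le E_1\le\cdots$ be the eigenvalues of $H(M,\phi)$, and put

$$
E_{\rm cl}(M,\phi)=\frac{4M(N-M)}{N-1}\,\sin^2\frac{\phi}{2N}. \tag{1.2}
$$

**Theorem 1.** *The smallest positive eigenvalue of $H_{FM}$ and its degeneracy are*

$$
4\sin^2\frac{\pi}{N(N-1)}\qquad\text{and}\qquad\frac{2}{N-1}\sum_{d|N-1}\mu(d)\,s^{(N-1)/d}.
$$

**Theorem 2.** *As $N\to\infty$, $E_0/E_{\rm cl}\to1$ uniformly in $1\le M\le N-1$ and $0<|\phi|\le\pi$. For each $\phi_0<\pi$ there is a constant $C$ such that, for large $N$, all these $M$ and all $0<|\phi|\le\phi_0$,*

$$
1-C\phi^2/N\le E_0/E_{\rm cl}\le1 .
$$

Our main result describes all the low-lying levels of a sector.

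**Theorem 3.** *Let $N\to\infty$ along sectors with $M/N\to\rho\in[0,1]$, $\min(M,N-M)\to m\in\{1,2,\dots,\infty\}$, and twist tending to $\phi$. Assume $|\phi|<\pi$ if $m=\infty$. Put $\chi=\rho(1-\rho)$ and, with $k=2\pi\kappa$,*

$$
\Omega_\kappa=|k|\sqrt{k^2-4\chi\phi^2}+2(1-2\rho)\phi k,\qquad
e_0=\sum_{\kappa\ge1}\Big(k\sqrt{k^2-4\chi\phi^2}-k^2+2\chi\phi^2\Big).
$$

*For each fixed $p\ge0$, $N^2(E_p-E_{\rm cl})$ converges to the $(p+1)$-th smallest, counted with multiplicity, of the numbers*

$$
e_0+\sum_{\kappa\in\mathbb Z\setminus\{0\}}\nu_\kappa\Omega_\kappa,\qquad \nu_\kappa\in\{0,1,2,\dots\},\quad\sum_\kappa\nu_\kappa\le m .
$$

Frequencies and energy shifts of this form are known from semiclassical and formal Bethe Ansatz calculations for circular strings [8, 9, 10]. The function $e_0$ is the continuation to real twist of the scaling function found in [11] for the current of the exclusion process. Those calculations assume a classical profile or a distribution of Bethe roots. Here we prove that the states they describe are the lowest ones and that none is missing. The main tool is an operator inequality, Proposition 1, that holds up to the level crossing at $|\phi|=\pi$. The $T$–$Q$ conjecture is not used.

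Section 2 reduces the model to twisted XXX chains, and Section 3 recalls some facts about them. Section 4 proves the operator inequalities. Section 5 derives the spectrum and its arithmetic structure, and Section 6 concludes. Two limiting computations are placed in the Appendices.

## 2 The free Motzkin chain as a sum of twisted XXX chains

The following reduction is the familiar one from the infinitely repulsive Hubbard chain [12]. The Hamiltonian vanishes for $M=0$ and $M=N$, so let $1\le M\le N-1$.

A basis state consists of occupation numbers $n_x\in\{0,1\}$, which mark the non-flat sites, and a word of $M$ letters read from left to right. A move across the bond $(N,1)$ applies the cyclic shift $\hat O^{\pm1}$ to the word. All other moves leave the word unchanged.

Since ${\rm tr}\,\hat O^r=s^{\gcd(r,M)}$ on words of length $M$, the eigenvalue $\omega=e^{2\pi ij/M}$ has multiplicity

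$$
\mathcal N(M,j)=\frac1M\sum_{d|M}c_d(j)\,s^{M/d}. \tag{2.1}
$$

Here $c_d(j)$ is the Ramanujan sum, and $c_d(1)=\mu(d)$. The multiplicity is positive because an aperiodic word exists. Related counts appear in [6, 7].

On an eigenspace of $\hat O$, the hopping across $(N,1)$ acquires the phase $\omega^{\pm1}$. A gauge transformation spreads this phase over all bonds. With $\theta=\phi/N$ we obtain

$$
H(M,\phi)=\sum_xh_{x,x+1}(\theta),\qquad
h_{xy}(\alpha)=(n_x-n_y)^2-e^{i\alpha}\sigma^+_x\sigma^-_y-e^{-i\alpha}\sigma^+_y\sigma^-_x, \tag{2.2}
$$

acting on $M$ particles. Thus $H_{FM}$ is the direct sum of a zero block and $\mathcal N(M,j)$ copies of each $H(M,2\pi j/M)$, where $-M/2<j\le M/2$.

Complex conjugation and particle–hole exchange show that the spectrum of $H(M,\phi)$ is invariant under $\phi\to-\phi$ and under $M\to N-M$.

## 3 A brief review of the ferromagnetic XXX spin-$\frac12$ chain

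We regard states as functions on the $M$-particle configurations, with the uniform probability measure $\mathbb E$. We write $\langle A\rangle=\langle f,Af\rangle$ for a unit vector $f$. At zero twist $h_{xy}=h_{xy}(0)=1-P_{xy}$, where $P_{xy}$ exchanges the two sites. Put

$$
H_0=H(M,0),\qquad L=N^2H_0 .
$$

For distinct sites $x,y,z$ and $a,b>0$,

$$
a\,h_{xy}(\alpha)+b\,h_{yz}(\beta)\ge\frac{ab}{a+b}\,h_{xz}(\alpha+\beta). \tag{3.1}
$$

This is the simplest case of the octopus inequality [13]. To check it, gauge away the phases. Both sides vanish if the three sites are all empty or all occupied. For one particle or one hole, (3.1) is the inequality $a|f_x-f_y|^2+b|f_y-f_z|^2\ge\frac{ab}{a+b}|f_x-f_z|^2$.

Iterating (3.1) along a path and summing over $x$ gives the moving particle bound (compare [14])

$$
\sum_xh_{x,x+r}(r\theta)\le r^2H(M,\phi),\qquad1\le r\le N-1. \tag{3.2}
$$

On states of total spin $N/2-n$ we have $\sum_{x<y}h_{xy}=n(N+1-n)\ge n(N+2)/2$. Also $\sum_{r\le N/2}r^2\le N(N+1)(N+2)/24$. Hence (3.2) at $\phi=0$ gives

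$$
L\ge\frac{12N}{N+1}\,n\ge9n\qquad\text{on total spin }N/2-n. \tag{3.3}
$$

In particular, $L\ge9$ on functions orthogonal to the constant.

## 4 Operator inequalities for the twisted chain

In this section $M\le N/2$ and $\rho=M/N$. Constants do not depend on $N$, $M$ or $\phi$. Define

$$
I_{xy}=-i(\sigma_x^+\sigma_y^--\sigma_y^+\sigma_x^-)=-i(n_x-n_y)P_{xy},\qquad
I_r=\sum_xI_{x,x+r},\qquad D=\sum_x(n_x-n_{x+1})^2 .
$$

Then $D\le2\rho N$ and $\mathbb ED=2N\chi_N$, where $\chi_N=\frac{M(N-M)}{N(N-1)}\le\rho$. Put $J=NI_1$ and $V=(\mathbb ED-D)/2$. Expanding the phases in (2.2) gives the identity

$$
X:=N^2\big(H(M,\phi)-E_{\rm cl}\big)=\cos\theta\,L+\alpha J-\beta V, \tag{4.1}
$$

with $\alpha=N\sin\theta$ and $\beta=2N^2(1-\cos\theta)$. Note that $|\alpha|\le|\phi|$ and $0\le\beta\le\phi^2$.

Throughout, $k=2\pi\kappa$ and $e_\kappa(x)=e^{-ikx/N}$. We use the nonnegative operators

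$$
T_\kappa=\frac1N\sum_{x,y}e^{ik(x-y)/N}\sigma_x^+\sigma_y^-,\qquad
Z_\kappa=|Y_\kappa|^2,\quad\text{where }Y_\kappa=\frac1{\sqrt N}\sum_xe_\kappa(x)n_x .
$$

As a cutoff we take the probability density $G_K(t)\propto\cos^{2K}(\pi t)$ on $\mathbb R/\mathbb Z$. Its Fourier coefficients are $g_\kappa=\binom{2K}{K+\kappa}/\binom{2K}{K}\in[0,1]$. They vanish for $|\kappa|>K$, and each tends to $1$ as $K\to\infty$.

The first lemma bounds the long waves by $L$ with the sharp constant.

**Lemma 1.** *For each $K$ and $\epsilon>0$ there is $C$ such that, for large $N$,*

$$
\sum_{0<|\kappa|\le K}k^2(T_\kappa+Z_\kappa)\le(1+\epsilon)L+C\rho .
$$

*Proof.* For $\kappa\not\equiv0 \pmod N$, direct expansion with $h_{xx}=0$ gives

$$
T_\kappa+T_{-\kappa}+2Z_\kappa-2\rho=-\frac1N\sum_{x,y}\cos\frac{k(x-y)}N\;h_{xy}.
$$

Take $0<a<1/2$, $G=G_{K'}$ and $w(t)=a^{-2}[2G(t)-G(t-a)-G(t+a)]$. The Fourier coefficients $w_\kappa$ of $w$ are those of $G$ multiplied by $(2-2\cos ka)/a^2$. They are even and nonnegative, and $w_0=0$. Therefore

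$$
\sum_\kappa w_\kappa(T_\kappa+Z_\kappa-\rho)=-\frac1{2N}\sum_{x,y}w\Big(\frac{x-y}N\Big)h_{xy}.
$$

Drop the nonpositive contribution of $2G(t)$ and apply (3.2). The right side is then at most

$$
\Big(\frac1{2a^2}\int_{-1/2}^{1/2}t^2\,[G(t-a)+G(t+a)]\,dt+o(1)\Big)L .
$$

The integral term tends to $1$ as $K'\to\infty$. Choosing $a$ small and then $K'$ large also makes $w_\kappa/k^2$ arbitrarily close to $1$ for $0<|\kappa|\le K$. Finally, discard the nonnegative terms $w_\kappa(T_\kappa+Z_\kappa)$ with $|\kappa|>K$. ∎

The next two lemmas show that only long waves matter in $J$ and $V$. Define

$$
J_K=\frac2\gamma\sum_\kappa g_\kappa k\,T_\kappa,\qquad
V_K=\frac{N}{N-1-2K}\sum_{0<|\kappa|\le K}(Z_\kappa-\chi_N),
$$

where $\gamma=2N^{-2}\sum_{0<r<N/2}r\,|G_K'(r/N)|$. As $N\to\infty$, $\gamma\to2\int_0^{1/2}t|G_K'|\,dt=1$.

**Lemma 2.** *Given $\epsilon>0$, for all large $K$ and $N\ge N(K)$ we have $\pm(J-J_K)\le\epsilon L$.*

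*Proof.* The circulation $\mathcal C=I_{xy}+I_{yz}+I_{zx}$ anticommutes with every transposition of the three sites. Three spins $\frac12$ have no totally antisymmetric state, so $\mathcal C$ annihilates symmetric states. Thus $\mathcal C=\mathcal C\Pi$, where $\Pi=(h_{xy}+h_{yz}+h_{zx})/3$ is the projector onto spin $\frac12$.

Split $f=f_++f_-$ into its even and odd parts under $P_{yz}$. Then $\langle\mathcal C\rangle=2\,{\rm Re}\langle f_-,\mathcal C\Pi f_+\rangle$ and $\|f_-\|^2=\langle h_{yz}\rangle/2$. Since $\Pi$ commutes with $P_{yz}$,

$$
|\langle\mathcal C\rangle|\le C\,\langle h_{yz}\rangle^{1/2}\langle h_{xy}+h_{yz}+h_{zx}\rangle^{1/2}.
$$

Set $y=x+r$, $z=x+r+1$ and sum over $x$. Cauchy–Schwarz and (3.2) give $\pm(I_r+I_1-I_{r+1})\le CrH_0$. Hence

$$
\pm(I_r-rI_1)\le Cr^2H_0,\qquad r\le N/2. \tag{4.2}
$$

Since $G_K'$ is odd and nonpositive on $[0,\frac12]$,

$$
\gamma J_K=\frac1N\sum_{x,y}G_K'\Big(\frac{x-y}N\Big)I_{xy}=\frac2N\sum_{0<r<N/2}|G_K'(r/N)|\,I_r. \tag{4.3}
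$$

Replacing $I_r$ by $rI_1$ turns the last expression into $\gamma J$. By (4.2), the error lies between $\pm C\big(\int_0^{1/2}t^2|G_K'|\,dt+o(1)\big)L$. The integral equals $2\int_0^{1/2}tG_K\,dt$, which tends to zero as $K\to\infty$. ∎

The third estimate is in the spirit of the second-order Boltzmann–Gibbs principle [15].

**Lemma 3.** *For $N\ge4K+2$ we have $\pm(V-V_K)\le CK^{-1/2}(L+\rho)$.*

*Proof.* Let $\nabla_x=P_{x,x+1}-1$, so that $H_0=-\sum_x\nabla_x$. For a real function $u$, write $[H_0u]$ for multiplication by the function $H_0u$. Summation by parts and Cauchy–Schwarz give

$$
\big|\langle[H_0u]\rangle\big|=\Big|\frac12\sum_x\mathbb E\big(\nabla_x|f|^2\;\nabla_xu\big)\Big|
\le\Big(2\langle H_0\rangle\Big\langle\sum_x|\nabla_xu|^2\Big\rangle\Big)^{1/2}. \tag{4.4}
$$

Take $-N/2<\kappa\le N/2$. Put $\varepsilon_\kappa=4\sin^2(\pi\kappa/N)$ and $\lambda_\kappa=N^2\varepsilon_\kappa\ge16\kappa^2$. We have $H_0Y_\kappa=\varepsilon_\kappa Y_\kappa$ and $|\nabla_xY_\kappa|^2=\varepsilon_\kappa(n_x-n_{x+1})^2/N$.

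For a set $S$ of nonzero modes, let $u=\sum_SZ_\kappa/(2\varepsilon_\kappa)$. Then

$$
H_0u=\sum_S\Big(Z_\kappa-\frac D{2N}\Big),\qquad
\nabla_xu={\rm Re}\sum_S\frac{\bar Y_\kappa\nabla_xY_\kappa}{\varepsilon_\kappa}+\frac{|S|}{2N}(n_x-n_{x+1})^2 .
$$

Parseval's identity gives $\sum_x|\nabla_xu|^2\le2\sum_SZ_\kappa/\varepsilon_\kappa+\rho|S|^2/N$. So (4.4) becomes

$$
\Big|\sum_S\Big\langle Z_\kappa-\frac D{2N}\Big\rangle\Big|^2\le2\langle L\rangle\Big(2\sum_S\frac{\langle Z_\kappa\rangle}{\lambda_\kappa}+\frac{\rho|S|^2}{N^3}\Big). \tag{4.5}
$$

First take $S=\{\kappa\}$. With $z=\langle Z_\kappa\rangle$ and $t=\langle L\rangle/\lambda_\kappa$, we get $z\le\rho+2\sqrt{t(z+\rho)}$. Hence $z\le3\rho+4t$.

Now take $S=\{|\kappa|>K\}$. By the bound just proved, the right side of (4.5) is at most $CK^{-1}\langle L+\rho\rangle^2$. Since $\sum_{\kappa\ne0}Z_\kappa=(N-1)\chi_N$, we also have

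$$
\sum_S\Big(Z_\kappa-\frac D{2N}\Big)=\frac{|S|}N\,(V-V_K),\qquad |S|=N-1-2K\ge N/2 .
$$

This proves the lemma. ∎

**Proposition 1.** *For each $\phi_0<\pi$ there are $\delta,C>0$ such that, for large $N$, all $1\le M\le N/2$ and all $|\phi|\le\phi_0$,*

$$
X\ge\delta L-C\rho,\qquad\pm J\le C(L+\rho),\qquad\pm V\le C(L+\rho). \tag{4.6}
$$

*Proof.* The last two bounds follow from Lemmas 1–3 with any fixed large $K$.

For the first, choose $\delta>0$ with $(1-4\delta)\pi>\phi_0$. By Lemmas 2 and 3, for a suitable $K$ and large $N$,

$$
X\ge(1-2\delta)L+\alpha J_K-\beta V_K-C\rho .
$$

Keep $\delta L$ and apply Lemma 1 to $(1-3\delta)L$. This gives

$$
X\ge\delta L-C\rho+\sum_{0<|\kappa|\le K}\Big[\Big((1-4\delta)k^2-\frac{2\phi_0|k|}\gamma\Big)T_\kappa+\Big((1-4\delta)k^2-\frac{N\phi_0^2}{N-1-2K}\Big)Z_\kappa\Big].
$$

Since $|k|\ge2\pi$, both coefficients are positive for large $N$. ∎

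## 5 The energy spectrum

### 5.1 The exact gap

We prove Theorem 1 by the site elimination method of [13]. Consider a ring of $n\ge3$ sites with arbitrary positive couplings and arbitrary phases. Let $e(M)$ be its lowest energy with $M$ particles. We claim that

$$
e(M)\ge e(1),\qquad1\le M\le n-1. \tag{5.1}
$$

For $M=1$ and $M=n-1$ this holds by symmetry, which settles $n=3$.

For $2\le M\le n-2$, use (3.1) to replace the two bonds at a site $y$ by one bond. This can only lower the Hamiltonian. The new ring has $n-1$ sites and carries $M$ or $M-1$ particles. By induction, $e(M)\ge e'(1)$, where the prime refers to the new ring. Now extend its one-particle ground state to $y$ by the value that minimizes the energy. The quadratic form is unchanged and the norm does not decrease. Thus $e'(1)\ge e(1)$, which proves (5.1).

The one-particle levels of (2.2) are $4\sin^2\frac{k+\phi}{2N}$. Hence $E_0(M,\phi)\ge4\sin^2\frac\phi{2N}$, with equality for $M=N-1$.

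If $\omega\ne1$, then $|\phi|\ge2\pi/M\ge2\pi/(N-1)$. Equality throughout requires $M=N-1$ and $j=\pm1$. For $N\ge4$ these are two sectors, each with a simple lowest level. For $N=3$ they coincide, $\phi=\pi$, and the lowest level is double. In both cases the degeneracy is $2\mathcal N(N-1,1)$.

If $\omega=1$, then (3.3) shows that positive levels are at least $9/N^2$. This exceeds the claimed gap for $N\ge4$. For $N=3$ the untwisted gap is $3>1$. Theorem 1 follows. ∎

### 5.2 The ground state of each sector

We prove Theorem 2. By symmetry, take $M\le N/2$ and put $\rho=M/N$. The constant function has $\langle X\rangle=0$, so $E_0\le E_{\rm cl}$.

Write a unit vector as $f=c+g$, where $c$ is constant and $g\perp1$. We have $L1=J1=0$ and $\langle1,V1\rangle=0$. By (4.6), its polarized form and (3.3),

$$
\langle X\rangle\ge(\cos\theta-C|\phi|)\langle g,Lg\rangle-C\phi^2|c|\,\rho^{1/2}\langle g,Lg\rangle^{1/2}.
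$$

So there is a fixed $\phi_1>0$ such that $X\ge-C\phi^4\rho$ for $|\phi|\le\phi_1$. Taking $c=0$ and using the min–max principle, we also get

$$
E_1\ge4/N^2\qquad(|\phi|\le\phi_1). \tag{5.2}
$$

For $\phi_1\le|\phi|\le\phi_0$, the bound $X\ge-C\phi^4\rho$ follows directly from (4.6). Since $N^2E_{\rm cl}\ge\phi^2\rho N/C$, this proves the error estimate.

It remains to treat $\phi$ near $\pm\pi$. The operator $h_{xy}(\theta)$ equals $|\psi\rangle\langle\psi|$ with $\psi=|10\rangle-e^{-i\theta}|01\rangle$. The triangle inequality and $\sum_x(1-n_x)n_{x+1}\le M$ give

$$
\Big|\sqrt{E_0(M,\phi)}-\sqrt{E_0(M,\phi')}\Big|\le|\phi-\phi'|\,\sqrt M/N .
$$

Hence $E_0/E_{\rm cl}\ge1-C(\pi-\phi_0)-o(1)$ for $\phi_0\le|\phi|\le\pi$, uniformly in $M$, with $C$ independent of $\phi_0\ge\pi/2$. Letting $\phi_0\uparrow\pi$ completes the proof. ∎

### 5.3 The excitation spectrum

We prove Theorem 3. Its formula is invariant under $\rho\to1-\rho$, $\kappa\to-\kappa$, so again take $M\le N/2$.

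For $m<\infty$, Appendix A shows that the ordered eigenvalues of $N^2H(m,\phi)$ converge to the sums $\sum_{i=1}^m(k_i+\phi)^2$ over multisets in $2\pi\mathbb Z$. Subtracting $N^2E_{\rm cl}\to m\phi^2$ gives the theorem in this case.

Now let $M\to\infty$. We first study $X_{N,K}=\cos\theta\,L+\alpha J_K-\beta V_K$ for a fixed large $K$. By Lemmas 2 and 3 and (4.6),

$$
X_{N,K}\ge\tfrac\delta2L-C,\qquad\pm(X-X_{N,K})\le\epsilon_K(X+C) \tag{5.3}
$$

for large $N$, where $\epsilon_K\to0$ as $K\to\infty$.

**The limit operator.** Put $\xi_\kappa=Y_\kappa/\sqrt{\chi_N}$, so that $\xi_{-\kappa}=\bar\xi_\kappa$. The variables $\xi_1,\xi_2,\dots$ converge, with all moments, to independent standard complex Gaussians (Appendix B). On the Gaussian $L^2$ space define $\partial_\kappa=\partial/\partial\xi_\kappa$ and the bosonic operators

$$
b_\kappa=\partial_{-\kappa},\qquad b_\kappa^\dagger=\xi_{-\kappa}-\partial_\kappa .
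$$

Let $F$ be a polynomial in finitely many $\xi_\kappa$, and let $F^N$ be the corresponding function on configurations. Appendix B proves that

$$
\|LF^N-(L_\infty F)^N\|\to0,\qquad\|X_{N,K}F^N-(X_KF)^N\|\to0, \tag{5.4}
$$

where $L_\infty=\sum_{\kappa\ne0}k^2b^\dagger_\kappa b_\kappa$ and

$$
X_K=L_\infty+2(1-2\rho)\phi\sum_\kappa g_\kappa k\,b_\kappa^\dagger b_\kappa-\chi\phi^2\sum_{0<|\kappa|\le K}(|\xi_\kappa|^2-1).
$$

This quadratic Hamiltonian is essentially self-adjoint on polynomials. For $1\le\kappa\le K$ and $\hat n_\kappa=b_\kappa^\dagger b_\kappa$, the pair $\pm\kappa$ contributes

$$
(k^2-2\chi\phi^2)(\hat n_\kappa+\hat n_{-\kappa})-2\chi\phi^2(b_\kappa b_{-\kappa}+b^\dagger_\kappa b^\dagger_{-\kappa})+2(1-2\rho)\phi g_\kappa k\,(\hat n_\kappa-\hat n_{-\kappa}).
$$

A Bogoliubov transformation diagonalizes this expression and preserves $\hat n_\kappa-\hat n_{-\kappa}$. The resulting vacuum energy is the series $e_0$ truncated at $K$. A quantum with $|\kappa|\le K$ has energy $\Omega_\kappa$ with the linear term multiplied by $g_\kappa$. A quantum with $|\kappa|>K$ has energy $k^2$.

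These energies are bounded below by a positive multiple of $k^2$, uniformly in $K$, because

$$
k^2-4\chi\phi^2-4(1-2\rho)^2\phi^2\ge k^2-4\phi^2>0 .
$$

So, as $K\to\infty$, the ordered eigenvalues of $X_K$ converge to the list in Theorem 3. By (5.3), it remains to show that the ordered eigenvalues of $X_{N,K}$ converge to those of $X_K$.

**Upper bound.** On a finite-dimensional space of polynomials, the Gram matrices and the matrices of $X_{N,K}$ converge, by (5.4). Polynomials form a core for $X_K$, so the min–max principle gives the upper bound.

**No low-energy state is missed.** Let $\Psi_a$ be the orthonormal Hermite eigenbasis of $L_\infty$, with eigenvalues $l_a$. Fix $\Lambda>0$ outside its spectrum.

The $M$-particle space contains one vector from each multiplet of spin $N/2-n$ with $n\le M$. By (3.3), only $n<\Lambda/9$ can give an eigenvalue of $L$ below $\Lambda$. These eigenvalues are therefore the same as for the fixed particle number $\lceil\Lambda\rceil$. By Appendix A at $\phi=0$, their number is eventually $\#\{a:l_a<\Lambda\}$.

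By (5.4), the vectors $\Psi_a^N$ with $l_a<\Lambda$ are asymptotically orthonormal approximate eigenvectors of $L$. Since the dimensions agree,

$$
\Big\|\mathbf 1(L<\Lambda)-\sum_{l_a<\Lambda}|\Psi^N_a\rangle\langle\Psi^N_a|\Big\|\to0. \tag{5.5}
$$

**Lower bound.** Let $f_0^{(N)},\dots,f_p^{(N)}$ be orthonormal eigenvectors for the lowest eigenvalues of $X_{N,K}$. These eigenvalues are bounded. Pass to a subsequence along which they converge to $\tau_0\le\dots\le\tau_p$ and all overlaps $\langle\Psi_a^N,f_i^{(N)}\rangle$ converge. The limiting overlaps define vectors $f_i$ in the Gaussian space.

By (5.3), $\|\mathbf 1(L\ge\Lambda)f_i^{(N)}\|^2\le C/\Lambda$. Together with (5.5), this shows that the $f_i$ are orthonormal. By (5.4), $\langle X_KF,f_i\rangle=\tau_i\langle F,f_i\rangle$ for every polynomial $F$. So the $f_i$ are orthonormal eigenvectors of $X_K$, and its $(p+1)$-th eigenvalue is at most $\tau_p$. This proves Theorem 3. ∎

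The restriction $|\phi|<\pi$ excludes no level of $H_{FM}$ below $\Lambda/N^2$, for any fixed $\Lambda$. Indeed, by Theorem 2, a sector with $|\phi|\ge\pi/2$ contains such a level only if $\min(M,N-M)$ is bounded. That case is covered by Theorem 3 for every twist.

### 5.4 The lowest levels and the integers

**Corollary 1.** *Fix an integer $n_0\ge1$. For large $N$, the distinct positive eigenvalues of $H_{FM}$ below $4\pi^2(n_0+\frac12)/N^4$ correspond bijectively to the pairs of positive integers $(\ell,j)$ with $\ell j^2\le n_0$. They are*

$$
E_{\ell,j}=\frac{4\pi^2\,\ell j^2}{N^2(N-1)(N-\ell)}\,\big(1+O(N^{-3})\big),
$$

*with degeneracy exactly $2\mathcal N(N-\ell,j)$.*

*Proof.* By (3.3), sectors with $\omega=1$ have no positive level in this range. For $j\ne0$ and $\ell=N-M$, Theorem 2 gives, uniformly,

$$
\frac{N^4E_0}{4\pi^2}=\ell j^2\,\frac NM\,(1+o(1)).
$$

So $\ell$ and $j$ are bounded, and exactly the sectors with $\ell j^2\le n_0$ contribute. In them $\phi=O(1/N)$, and the error estimate of Theorem 2 gives the stated formula. By (5.2), each such $H(M,\phi)$ contributes one simple level.

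The sectors $j$ and $-j$ have equal spectra. Different pairs with the same value of $\ell j^2$ have different $\ell$. Their energies then differ by a relative amount of order $1/N$, which exceeds the error. ∎

Thus, in units of $4\pi^2/N^4$, the number of levels converging to $n$ is the number of square divisors of $n$. There is a single level exactly when $\mu(n)\ne0$. The Dirichlet series of these numbers is $\sum_{\ell,j}(\ell j^2)^{-z}=\zeta(z)\zeta(2z)$.

## 6 Conclusions

We have replaced the implicit description of [6] by explicit, proved formulas at low energy. The parameter $\omega$ produces several energy scales:

- The full chain has a gap of order $N^{-4}$, given exactly by Theorem 1.
- At a fixed density $\rho\in(0,1)$ of non-flat letters, Theorem 2 and (3.3) give the gap $4\pi^2(1-\rho)/(\rho N^3)$ to leading order.
- At such a density, a fixed $\omega\ne\pm1$ costs an energy of order $N^{-1}$. Above it lie bosonic excitations of order $N^{-2}$.

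The Möbius function, which counts the values of $\omega$ in [6], also decides which of the lowest levels split.

Two questions are not settled here. When $\omega\to-1$ and both $M$ and $N-M$ diverge, the twists $\phi$ and $\phi-2\pi$ compete, and we obtain only the leading ground state energy. Our method also says nothing about the $T$–$Q$ relation for highly excited states.

## Appendix A: A fixed number of particles

Fix $m$ and let the twist converge to $\phi$. We show that the ordered eigenvalues of $N^2H(m,\phi)$ converge to the sums $\sum_{i=1}^m(k_i+\phi)^2$. Comparisons with free bosons of this kind were used for the untwisted ferromagnet in [16].

*Upper bound.* Restrict a smooth symmetric function $F$ on $(\mathbb R/\mathbb Z)^m$ to distinct lattice points. Its squared norm and its energy are Riemann sums with a fraction $O(1/N)$ of the terms omitted. They converge to $\int|F|^2$ and $\sum_i\int|(-i\partial_i+\phi)F|^2$. Symmetrized plane waves and the min–max principle give the bound.

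*Lower bound.* Fix $0<a<1/2$, and put $R=\lfloor aN\rfloor$ and $W=\sum_{r=1}^Rr^2$. Sum (3.2) over $r\le R$ and use $2\sum_{r\le R}\sum_xn_xn_{x+r}\le m^2$. We obtain

$$
N^2H(m,\phi)\ge\sum_\kappa t_\kappa T_\kappa-\frac{N^2m^2}W,\qquad
t_\kappa=\frac{N^2}W\sum_{r=1}^R\Big(2-2\cos\frac{r(k+\phi)}N\Big).
$$

Here $\kappa$ runs over residues modulo $N$, chosen with $|k+\phi|\le\pi N$. The subtracted term is $O(1/N)$.

The operator $T_\kappa$ is the compression of the bosonic number operator of mode $\kappa$ to states without double occupancy. By min–max, the ordered eigenvalues of $\sum t_\kappa T_\kappa$ are at least those of $m$ free bosons with one-particle energies $t_\kappa$.

For $0<|q|\le\pi$ we have $\sum_{r=1}^R(2-2\cos rq)\ge2R-\pi/|q|$. So $t_\kappa\ge a^{-2}$ when $|k+\phi|\ge2\pi/a$ and $N$ is large. For the finitely many other modes, with $q=k+\phi$,

$$
t_\kappa\to\frac6{a^2}\Big(1-\frac{\sin aq}{aq}\Big).
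$$

This limit is at least an absolute positive constant times $q^2$, and it tends to $q^2$ as $a\to0$. Letting $N\to\infty$ and then $a\to0$ proves the lower bound.

## Appendix B: The Gaussian limit

Here $M\le N/2$ and $M\to\infty$. Put $v=N\chi_N$, so that $M/2\le v\le M$ and $\xi_\kappa=v^{-1/2}\sum_xe_\kappa(x)n_x$.

A real linear combination of the $\xi_\kappa$ is a normalized sum of $M$ bounded, centred numbers sampled without replacement. Since $M$ and $N-M$ diverge, the central limit theorem for such sampling [17] applies. Hoeffding's comparison with sampling with replacement [18, Theorem 4] bounds the exponential moments uniformly. Together with $\mathbb E\,\xi_\kappa\bar\xi_{\kappa'}=\delta_{\kappa\kappa'}$, this gives the Gaussian limit with all moments. In particular, every fixed polynomial in the $\xi_\kappa$ is bounded in every $L^p$, $p<\infty$.

Exchanging the sites $x$ and $y$ changes $\xi_\kappa$ by

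$$
v^{-1/2}(n_x-n_y)\big(e_\kappa(y)-e_\kappa(x)\big). \tag{B.1}
$$

We insert this into the finite Taylor expansion of the polynomial $F$.

*The operator $L$.* The first-order term is $\sum_\kappa\lambda_\kappa\xi_\kappa\partial_\kappa F$, and $\lambda_\kappa\to k^2$. With $d_x=(n_x-n_{x+1})^2$, the second-order term is

$$
\frac12\sum_{\kappa,\kappa'}(kk'+o(1))\Big(\frac1v\sum_xd_x\,e_{\kappa+\kappa'}(x)\Big)\partial_\kappa\partial_{\kappa'}F .
$$

The expression in large parentheses is bounded by $4$ and has mean $2\delta_{\kappa+\kappa',0}$. For disjoint bonds,

$$
\mathbb E\,d_xd_y=\frac{4M(M-1)(N-M)(N-M-1)}{N(N-1)(N-2)(N-3)}=(\mathbb Ed_x)^2\big(1+O(1/M)\big),
$$

while overlapping bonds have covariance $O(M/N)$. Its variance is therefore $O(1/M)$, and it converges to its mean in every $L^p$ with $p<\infty$.

Higher-order terms have norm $O(N^2\cdot M\cdot N^{-3}v^{-3/2})\to0$. Hence $L$ converges on polynomials to $\sum_\kappa k^2(\xi_\kappa\partial_\kappa-\partial_\kappa\partial_{-\kappa})=L_\infty$.

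*The operator $J_K$.* We use (4.3). Since $\sum_yG_K'\big(\frac{x-y}N\big)=0$,

$$
J_KF=\frac{-i}{\gamma N}\sum_{x,y}G_K'\Big(\frac{x-y}N\Big)(n_x-n_y)(P_{xy}-1)F .
$$

By (B.1) and the oddness of $G_K'$, the coefficient of $\partial_\kappa F$ is

$$
\frac{-2i}{\gamma N\sqrt v}\sum_{x,y}G_K'\Big(\frac{x-y}N\Big)(n_x-n_y)^2e_\kappa(y).
$$

In the next formula write $\rho=M/N$ and $\bar n_x=n_x-\rho$. Then

$$
(n_x-n_y)^2=2\rho(1-\rho)+(1-2\rho)(\bar n_x+\bar n_y)-2\bar n_x\bar n_y .
$$

The terms without $\bar n_x$ sum to zero. The last term contributes $\sqrt v/N$ times a polynomial in the $\xi$'s, so it vanishes in the limit. For the remaining term we use $\sum_yG_K'\big(\frac{x-y}N\big)e_\kappa(y)=-ikg_\kappa Ne_\kappa(x)$. It contributes $-2\gamma^{-1}(1-2\rho)g_\kappa k\,\xi_\kappa$.

At second order we have $(n_x-n_y)^3=\bar n_x-\bar n_y$, multiplied by a trigonometric polynomial in $x/N$ and $y/N$. The double sum is $N\sqrt v$ times a linear form in the $\xi$'s, and its prefactor is $O(1/(Nv))$. Higher orders have norm $O\big(N^{-1}v^{-3/2}M(N-M)\big)$. Both contributions are $O(v^{-1/2})$. Thus $J_K$ converges on polynomials to

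$$
2(1-2\rho)\sum_\kappa g_\kappa k\,\xi_{-\kappa}\partial_{-\kappa}=2(1-2\rho)\sum_\kappa g_\kappa k\,b_\kappa^\dagger b_\kappa .
$$

The second derivatives on the right cancel because $g_\kappa k$ is odd.

*The operator $V_K$.* It is multiplication by $\frac{N\chi_N}{N-1-2K}\sum_{0<|\kappa|\le K}(|\xi_\kappa|^2-1)$, and the prefactor tends to $\chi$.

Since $\cos\theta\to1$, $\alpha\to\phi$ and $\beta\to\phi^2$, these three limits prove (5.4).
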